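# The superposition principle for rough Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf W$ be a weakly geometric $\alpha$-Hölder rough path, $\alpha\in(0,\frac12]$, acting through vector fields of class $C^\gamma_b$ with $\gamma>1/\alpha-1$. We construct a $C^{\gamma+1}$ change of variables that turns the associated rough SDEs into Itô SDEs, and the rough Fokker–Planck equations into classical ones. It exists even when the rough differential equation has several solutions. We deduce the Ambrosio–Figalli–Trevisan superposition principle for rough Fokker–Planck equations with merely integrable drift and diffusion, and we show that the threshold $1/\alpha-1$ is sharp. As applications, nondegenerate Brownian noise restores uniqueness one full derivative below the Lyons–Davie threshold, and the nonlinear equation of Bugini, Friz and Stannat is well posed under their existence hypotheses alone.

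## 1. Introduction

Let $B$ be a Brownian motion and $\mathbf W$ a deterministic rough path on $[0,1]$. Consider

$$dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dB_t+f_t(X_t)\,d\mathbf W_t,\tag{SDE}$$

$$d\mu_t=L_t^*\mu_t\,dt-\operatorname{div}(f_t\mu_t)\,d\mathbf W_t,\tag{FP}$$

where $L_t=\frac12a_t:D^2+b_t\cdot\nabla$ and $a=\sigma\sigma^\top$. When the coefficients depend on $\mu_t$, these equations describe a mean-field system given one realisation of the common noise.

The basic question is whether (FP) has any solutions other than the marginal flows of (SDE). For $f=0$ it does not, by the superposition principle [Amb, Fig, Tre]. Lacker, Shkolnikov and Zhang [LSZ] proved a version for adapted solutions driven by Brownian common noise. I know of no such principle for a fixed rough path.

### Best previous results

* **Measure-valued solutions.** Uniqueness for (FP) has been proved by duality, which needs smooth solutions of a backward equation [DFS, CN, BDFT, BFS]. For $\alpha>1/3$, Bugini, Friz and Stannat [BFS, Theorem 5.5] require $b,\sigma\in C_b^3$ and $f\in C_b^5$.
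* **The nonlinear equation.** The same authors prove existence for Lipschitz $b,\sigma$ and $f$ of class $C^3_b$. Their well-posedness theorem removed the dimension-dependent hypotheses of [CG], but it needs two more derivatives of every coefficient. It also gives uniqueness only within a restricted class of solutions.
* **Rough SDEs.** Friz, Hocquet and Lê [FHL1, FHL2] prove well-posedness for $\alpha>1/3$, Lipschitz $b,\sigma$ and $\gamma>1/\alpha$. Weak existence is treated in [FHL1, Hub]. Without $B$, Davie [Dav] showed for $\alpha>1/3$ that the thresholds for existence and uniqueness are $\gamma=1/\alpha-1$ and $\gamma=1/\alpha$.
* **Flow transformations.** Conjugation by the flow of $f\,d\mathbf W$ reduces (SDE) to an Itô equation [CDFO, DFJS]. This needs more regularity than well-posedness does; see [DFP, Appendix B].

There is also a complementary $L^p$ theory of first-order equations with Sobolev drift, for $f$ above the uniqueness threshold [GLN, NV].

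### What is new

Theorem 1 gives the change of variables under the sole condition $\gamma>1/\alpha-1$. Theorem 2 is the superposition principle, and Theorem 5 shows that its threshold is sharp. Theorems 3 and 4 are the resulting linear and nonlinear well-posedness statements.

A flow transformation $\Psi$ makes $\Psi_t(x_t)$ constant along solutions of $dx=f(x)\,d\mathbf W$. We ask only that $\Psi_t(x_t)$ be *continuously differentiable*. This weaker requirement can be met by a map $\Psi_t$ that is one derivative smoother than $f$. We construct it by averaging Euler steps over all time scales.

The aim is analogous to Zvonkin's transformation, and each averaging step resembles Isett's mollification along a flow [Ise]. We also use Davie's discrete estimate and the almost-flow viewpoint of [Bai]. Freezing a nonlinear equation and then applying superposition follows [BR].

## 2. Setting and results

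We write $\|\cdot\|$ for the supremum norm. If $r=k+\lambda$ with $k\in\mathbb N_0$ and $\lambda\in(0,1]$, then $C_b^r$ consists of bounded functions with $k$ bounded derivatives, the last being $\lambda$-Hölder. For $s\le t$ we put $h=t-s$ and $X_{st}=X_t-X_s$. Further,

$$\mathbb E_s=\mathbb E[\,\cdot\,|\mathcal F_s],\qquad \|\xi\|_{p,s}=\big\|\mathbb E_s|\xi|^p\big\|_{L^\infty}^{1/p}.$$

The Wasserstein distance is $\mathcal W_p\in[0,\infty]$. Constants $C$ and $\varepsilon>0$ may change from line to line.

Let $\mathbf W$ be weakly geometric and $\alpha$-Hölder, with $\alpha\in(0,\frac12]$. Fix a noninteger $\gamma$ with

$$1/\alpha-1<\gamma<2/\alpha-1 .$$

Only the lower bound is a restriction, since $\gamma$ can be decreased. Set

$$\theta=\alpha(\gamma+1)\in(1,2),\qquad \gamma+1=N+\beta,\quad N\in\mathbb N,\ N\ge2,\ \beta\in(0,1).$$

Write $\Gamma_\kappa=f_\kappa\cdot\nabla$ and sum over repeated indices. We treat two settings.

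**(A) Autonomous fields, any $\alpha$.** Here $f\in C_b^\gamma$. Using the Lyons lift of $\mathbf W$ if necessary, put

$$A_{st}=\sum_{k=1}^N\mathbf W_{st}^{\kappa_1\dots\kappa_k}\,\Gamma_{\kappa_1}\cdots\Gamma_{\kappa_k}.$$

**(C) Controlled fields, $\alpha>1/3$ and $\gamma<2$.** Here $\mathbf W=(W,\mathbb W)$ and $N=2$. For $r\in(1,2]$ and an interval $I$, we write $(f,f')\in\mathscr D^r(I)$ if $\|f_t\|_{C^r}+\|f'_t\|_{C^{r-1}}$ is bounded on $I$ and

$$[f]_{r,I}:=\sup_{s<t\text{ in }I}\left(\frac{\|f_t-f_s-f_s'W_{st}\|}{h^{r\alpha}}+\frac{\|f'_t-f'_s\|+\|Df_t-Df_s\|}{h^{(r-1)\alpha}}\right)<\infty,$$

where $(f'W)_\lambda=f'_{\lambda\kappa}W^\kappa$. We assume $(f,f')\in\mathscr D^\gamma([0,1])$. With coefficients evaluated at time $s$, put

$$A_{st}=W_{st}^\kappa\,\Gamma_\kappa+\mathbb W_{st}^{\kappa\lambda}\,(\Gamma_\kappa\Gamma_\lambda+f'_{\lambda\kappa}\cdot\nabla).$$

In both settings, $\Phi_{st}=\mathrm{id}+A_{st}\mathrm{id}$ is the Euler step for $dx=f(x)\,d\mathbf W$ on $\mathbb R^d$. Theorems 1–3 apply to both settings unless stated otherwise.

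**Theorem 1 (conjugacy).** *There are maps $\Psi,g:[0,1]\times\mathbb R^d\to\mathbb R^d$ such that:*

* *(a) $\|D\Psi_t-\mathrm{Id}\|\le\frac12$ and $\|\Psi_t-\mathrm{id}\|_{C^{\gamma+1}}\le C$;*
* *(b) $\|g_t\|_{C^\eta}\le C_\eta$ for every $0<\eta<\gamma+1-1/\alpha$;*
* *(c) $\Psi,D\Psi,D^2\Psi$ and $g$ are Hölder continuous in $t$, uniformly in $x$;*
* *(d) $\|\Psi_t\circ\Phi_{st}-\Psi_s-hg_s\|\le Ch^\theta$.*

*The constants depend only on the exponents, the dimensions, and bounds for the norms of $\mathbf W$ and of the vector fields.*

Let $b,\sigma$ be Borel functions of $(t,x)$.

**Definition 1.** A narrowly continuous curve of probability measures $\mu$ *solves* (FP) if $m(t):=\mu_t(|a_t|+|b_t|)$ is integrable on $[0,1]$ and the remainder

$$\mu^\natural_{st}(\varphi)=\mu_t(\varphi)-\mu_s(\varphi)-\int_s^t\mu_r(L_r\varphi)\,dr-\mu_s(A_{st}\varphi)$$

satisfies

$$\sum_{[s,t]\in\pi}\ \sup_{\|\varphi\|_{C^{\gamma+1}}\le1}|\mu^\natural_{st}(\varphi)|\longrightarrow0$$

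as the mesh of the partition $\pi$ of $[0,1]$ tends to zero.

By Lemma 7 below, this includes the solutions of [BFS].

**Definition 2.** Let $X$ be continuous and adapted to a filtration for which $B$ is a Brownian motion. Assume $\int_0^1(|a_t|+|b_t|)(X_t)\,dt<\infty$ a.s. Put

$$S_t=\int_0^tb_r(X_r)\,dr+\int_0^t\sigma_r(X_r)\,dB_r,\qquad X^\natural_{st}=X_t-\Phi_{st}(X_s)-S_{st}.$$

We call $X$ an *integral solution* of (SDE) if, for every $\tau$, we have $\sum_{[s,t]\in\pi}X^\natural_{st}\to0$ in probability along partitions of $[0,\tau]$ with vanishing mesh. For bounded $b,\sigma$, we call $X$ a *Davie solution* if, uniformly in $s$,

$$\|X^\natural_{st}\|_{L^2}=o(h^{1/2}),\qquad\|\mathbb E_sX^\natural_{st}\|_{L^1}=o(h).$$

The solutions of [FHL1] satisfy these two bounds.

**Theorem 2 (superposition).** *For every solution $\mu$ of (FP) there is an integral solution $X$ of (SDE), on some filtered probability space, with $\operatorname{Law}(X_t)=\mu_t$ for all $t$. Whenever $\nabla\varphi\in C_b^\gamma$, it satisfies the Itô formula*

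$$\varphi(X_\tau)-\varphi(X_0)=\int_0^\tau L_r\varphi(X_r)\,dr+\int_0^\tau(\nabla\varphi^\top\sigma_r)(X_r)\,dB_r+\lim_{|\pi|\to0}\sum_{[s,t]\in\pi}A_{st}\varphi(X_s),\tag{1}$$

*with the limit in probability. If $b,\sigma$ are bounded, then $X$ is a Davie solution, and conversely the marginals of every Davie solution solve (FP).*

**Theorem 3 (linear well-posedness).** *Let $b,\sigma$ be bounded and Borel. Assume one of the following, uniformly in $t$:*

* *(i) $a$ is uniformly elliptic and uniformly continuous in $x$;*
* *(ii) $a$ is uniformly elliptic, and $\sigma$ is a square matrix, Lipschitz in $x$;*
* *(iii) we are in setting (A), $\gamma>1/\alpha$, and $b,\sigma$ are Lipschitz in $x$.*

*Then (FP) has exactly one solution for each initial probability measure. Davie solutions of (SDE) exist and are unique in law. In cases (ii) and (iii) they are strong and pathwise unique.*

Cases (i) and (ii) include the range $1/\alpha-1<\gamma<1/\alpha$, where uniqueness can fail without Brownian noise [Dav].

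### The nonlinear equation

Let $\alpha>1/3$, and let $b,\sigma,f,f'$ depend on $(t,x,\mu)\in[0,1]\times\mathbb R^d\times\mathcal P_2$. We use the existence hypotheses on $(f,f')$ from [BFS, Assumptions 4.4]. Below, $\partial_\mu f(t,x,\mu)(v)$ is the Lions derivative.

**Hypothesis (F).**

* The functions $f,D_xf,\partial_\mu f$ are bounded.
* The functions $D_x^2f$, $\partial_\mu D_xf$, $D_x\partial_\mu f$, $D_v\partial_\mu f$, $\partial_\mu^2f$, $f'$, $D_xf'$, $\partial_\mu f'$ are bounded, uniformly $\alpha$-Hölder in $t$, and uniformly Lipschitz in the other variables.
* We have $\|k_t-k_s-k'_sW_{st}\|\le Ch^{2\alpha}$ for $(k,k')=(f,f')$, $(D_xf,D_xf')$ and $(\partial_\mu f,\partial_\mu f')$.

The time regularity of $f'$ itself is implicit in [BFS], where it is used in Proposition 4.5.

For a curve $\mu$, define the frozen coefficients $b^\mu_t=b(t,\cdot,\mu_t)$, likewise $\sigma^\mu$ and $f^\mu$, and

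$$(f^\mu)'_{t,\lambda\kappa}(x)=f'_{\lambda\kappa}(t,x,\mu_t)+\int\partial_\mu f_\lambda(t,x,\mu_t)(v)\,f_\kappa(t,v,\mu_t)\,\mu_t(dv).$$

A *solution of the nonlinear equation* is a narrowly continuous curve $\mu:[0,1]\to\mathcal P_2$ whose remainder, formed with the frozen coefficients, satisfies

$$|\mu^\natural_{st}(\varphi)|\le Kh^{3\alpha}\|\varphi\|_{C^3}\tag{2}$$

for some $K$. Every solution in the sense of [BFS, Definition 4.1] has this property, by [BFS, Proposition 4.2].

We call a solution *controlled on $I$* if $(f^\mu,(f^\mu)')\in\mathscr D^r(I)$ for some $r\in(1/\alpha-1,2]$. We call it *controlled* if this holds with $I=[0,1]$. All solutions in the uniqueness class of [BFS] are controlled.

**Theorem 4 (nonlinear well-posedness).** *Assume (F), and let $b,\sigma$ be bounded and Borel. Fix $q\in[2,3]$ with $\alpha>q/(4q-3)$.*

* *(a) Every solution with values in $\mathcal P_q$ is controlled.*
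* *(b) Every controlled solution is the marginal flow of an $L_{4,\infty}$-solution of the McKean–Vlasov rough SDE (see Section 6), on some filtered probability space.*
* *(c) Suppose $b,\sigma$ are Lipschitz in $(x,\mu)$ for $\mathcal W_2$, uniformly in $t$. Then each $\mu_0\in\mathcal P_2$ has exactly one controlled solution. Each $\mu_0\in\mathcal P_q$ has exactly one solution with values in $\mathcal P_q$.*

One can always take $q=3$. For $\alpha>2/5$, which covers Brownian common noise, one can take $q=2$. Uniqueness then holds among **all** solutions. For $\alpha\le2/5$, I do not know whether every $\mathcal P_2$-valued solution is controlled.

**Theorem 5 (sharpness).** *Let $1/\alpha\notin\mathbb N$ and $\lfloor1/\alpha\rfloor-1<\gamma<1/\alpha-1$. Definitions 1 and 2 still make sense in setting (A). With $d=2$ and $b=\sigma=0$, there are a weakly geometric $\alpha$-Hölder rough path, compactly supported fields $f\in C_b^\gamma$, and a solution $\mu$ of (FP) such that no integral solution of (SDE) has initial law $\mu_0$.*

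## 3. Euler steps

Fix $\rho\in C_c^\infty(\mathbb R^d)$ with integral one and vanishing moments of orders $1,\dots,N$. Write $v_\delta=v*\delta^{-d}\rho(\cdot/\delta)$. For $0<r\le N+1$ and $\delta\le1$, Taylor's formula gives

$$\|D^k(v-v_\delta)\|\le C\delta^{r-k}\|v\|_{C^r}\quad(k<r),\qquad\|D^kv_\delta\|\le C\max(1,\delta^{r-k})\|v\|_{C^r}.\tag{3}$$

Extend the Euler step to all $0\le s\le t<\infty$ by $\Phi_{st}=\Phi_{s\wedge1,t\wedge1}$. It is jointly continuous in $(s,t,x)$, and $\|\Phi_{st}-\mathrm{id}\|\le Ch^\alpha$. For $h\le\tau\le1$ and $\delta=\tau^\alpha$, put

$$\Phi^\tau_{st}=\mathrm{id}+(\Phi_{st}-\mathrm{id})_\delta .$$

**Lemma 6.** *For $s\le u\le t$ and $h\le\tau\le1$,*

$$\|\Phi^\tau_{st}-\Phi_{st}\|\le C\tau^\theta,\qquad\max_{0\le k\le N}\|D^k(\Phi^\tau_{st}-\mathrm{id})\|\le C\delta^\beta,\qquad\|D^{N+1}\Phi^\tau_{st}\|\le C\delta^{\beta-1},\tag{4}$$

$$|\Phi_{st}(x)-\Phi_{st}(y)|\le(1+Ch^{\alpha\beta})|x-y|+Ch^\theta,\tag{5}$$

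$$\|\Phi_{ut}\circ\Phi_{su}-\Phi_{st}\|\le Ch^\theta.\tag{6}$$

*If $t\le1$, then also*

$$\|\varphi\circ\Phi_{st}-\varphi-A_{st}\varphi\|\le Ch^\theta\|\nabla\varphi\|_{C^\gamma}.\tag{7}$$

*Proof.* We may assume $t\le1$. The level-$k$ term of $\Phi_{st}-\mathrm{id}$ has $C^{\gamma+1-k}$ norm at most $C\delta^k$. So (3) gives (4). Taking $\tau=h$ in (4) gives (5).

*Setting (C).* Taylor's formula and $\operatorname{Sym}\mathbb W_{st}=\frac12W_{st}^{\otimes2}$ give (7). For (6), put $F_{\kappa\lambda}=Df_\lambda f_\kappa+f'_{\lambda\kappa}$ and $y=\Phi_{su}(x)$. By Chen's relation, $\Phi_{ut}(y)-\Phi_{st}(x)$ equals

$$\big(f_{u,\lambda}(y)-f_{s,\lambda}(x)-F_{s,\kappa\lambda}(x)W^\kappa_{su}\big)W^\lambda_{ut}+\big(F_u(y)-F_s(x)\big)\mathbb W_{ut}.$$

By the definition of $\mathscr D^\gamma$, the two brackets are $O(h^{\gamma\alpha})$ and $O(h^{(\gamma-1)\alpha})$.

*Setting (A).* We use geodesic approximation [FV, Chapters 7, 9, 10]. There is a Lipschitz path $w$ of length at most $Ch^\alpha$ whose step-$N$ signature is $\mathbf W_{st}$. Let $\phi_{st}$ be the solution map of $dx=f(x)\,dw$.

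Apply the fundamental theorem of calculus $N$ times. Each $\Gamma_{\kappa_1}\cdots\Gamma_{\kappa_N}\varphi$ is $\beta$-Hölder, so we obtain (7) with $\phi_{st}$ in place of $\Phi_{st}$. Taking $\varphi=\mathrm{id}$ gives $\|\phi_{st}-\Phi_{st}\|\le Ch^\theta$, and (7) follows.

The same estimate applies to the concatenation of the paths chosen for $[s,u]$ and $[u,t]$, whose signature is again $\mathbf W_{st}$. Thus $\|\phi_{ut}\circ\phi_{su}-\Phi_{st}\|\le Ch^\theta$. Together with (5), this proves (6). ∎

**Lemma 7.** *In setting (C), a narrowly continuous curve that has $m\in L^1$ and satisfies (2) solves (FP).*

*Proof.* Let $\|\varphi\|_{C^{\gamma+1}}\le1$ and $\delta=h^\alpha$. By (2) and (3),

$$|\mu^\natural_{st}(\varphi_\delta)|\le CKh^{3\alpha}\delta^{\gamma-2}=CKh^\theta.$$

Estimating each term of $\mu^\natural_{st}(\varphi-\varphi_\delta)$ by (3) gives the bound $Ch^\theta+C\delta^{\gamma-1}\int_s^tm$. The sums of both bounds over $\pi$ tend to zero. ∎

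## 4. Proof of Theorem 1

### Step 1. Trajectories

We claim that there are $H_0\in(0,1]$ and $\Lambda$ such that from every $(s,x)$ there starts a continuous path $(x_t)_{t\ge s}$ with

$$|x_t-\Phi_{rt}(x_r)|\le\Lambda(t-r)^\theta\qquad(s\le r\le t\le r+H_0).\tag{8}$$

We call any such path a *trajectory*. It need not be unique. The argument is Davie's.

On the grid $t_k=s+k2^{-n}$, set $x_0=x$ and $x_{k+1}=\Phi_{t_kt_{k+1}}(x_k)$. Let $R_{kl}=x_l-\Phi_{t_kt_l}(x_k)$, so that $R_{k,k+1}=0$. If $l-k\ge2$, choose $j$ with $(j-k)/(l-k)\in[\frac13,\frac23]$. For $t_l-t_k\le H_0$, (5) and (6) give

$$|R_{kl}|\le|R_{jl}|+(1+CH_0^{\alpha\beta})|R_{kj}|+C(t_l-t_k)^\theta.$$

Choose $H_0$ so that $(1+CH_0^{\alpha\beta})(2/3)^{\theta-1}<1$, and then choose $\Lambda$ large. Induction on $l-k$ gives $|R_{kl}|\le\Lambda(t_l-t_k)^\theta$.

The interpolated paths are therefore equicontinuous. Any locally uniform subsequential limit as $n\to\infty$ satisfies (8).

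### Step 2. Construction and spatial bounds

Let $H\le H_0$ be small, and put $\tau_j=2^{-j}H$ and $\delta_j=\tau_j^\alpha$. For $t\ge0$ define

$$u_t^0=\mathrm{id},\qquad u_t^j=\frac1{\tau_j}\int_t^{t+\tau_j}u_r^{j-1}\circ\Phi^{\tau_j}_{tr}\,dr.\tag{9}$$

Each $u^j$ is jointly continuous. Each $u^j_t$ is an average of compositions

$$G_j=Q_1\circ\dots\circ Q_j,$$

where $Q_i$ satisfies the derivative bounds in (4) with $\delta=\delta_i$. We estimate these compositions uniformly.

Fix $H$ so small that $\prod_{i\ge1}(1+C\delta_i^\beta)\le\frac32$. Then $\|DG_j-\mathrm{Id}\|\le\frac12$ and $\|G_j-\mathrm{id}\|\le C$. Every partial composition $Q_i\circ\dots\circ Q_j$ is $\frac32$-Lipschitz.

For $1\le k\le N+1$, the chain rule gives

$$D^kG_j=(D^kG_{j-1})\circ Q_j+E^k_j.$$

Here $E_j^k$ is a sum of boundedly many products. Each product has exactly one factor $(D^iG_{j-1})\circ Q_j$ with $1\le i\le k$. Its other factors, of which there is at least one, have the form $D^l(Q_j-\mathrm{id})$ with $1\le l\le k$. The derivative $D^{N+1}Q_j$ appears only in the product $((DG_{j-1})\circ Q_j)\,D^{N+1}Q_j$.

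Put $c_j=\max_{1\le k\le N}\|D^kG_j\|$ and $c'_j=\|D^{N+1}G_j\|$. Then

$$c_j\le(1+C\delta_j^\beta)c_{j-1},\qquad c_j'\le(1+C\delta_j^\beta)c'_{j-1}+C\delta_j^{\beta-1}c_{j-1}.$$

Since $\delta_j$ decreases geometrically and $0<\beta<1$, we get $c_j\le C$ and $c'_j\le C\delta_j^{\beta-1}$. Consequently

$$\|E_j^N\|\le C\delta_j^\beta,\qquad\|DE_j^N\|\le C\delta_j^{\beta-1}.$$

As $D^NG_0=0$, we have $D^NG_j=\sum_{i\le j}E_i^N\circ Q_{i+1}\circ\dots\circ Q_j$. Hence

$$|D^NG_j(x)-D^NG_j(y)|\le C\sum_{i\ge1}\min\big(\delta_i^\beta,\,|x-y|\delta_i^{\beta-1}\big)\le C|x-y|^\beta.$$

Averaging preserves these bounds. So every $u_t^j$ satisfies (a), uniformly in $j$ and $t$.

### Step 3. The limit is differentiable along trajectories

Let $(x_t)_{t\ge s}$ be a trajectory, and put $y^j(t)=u_t^j(x_t)$. Define $e_0(t)=x_t$ and, for $j\ge1$,

$$e_j(t)=y^j(t)-\frac1{\tau_j}\int_t^{t+\tau_j}y^{j-1}(r)\,dr.$$

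By (4) and (8), $|\Phi^{\tau_j}_{tr}(x_t)-x_r|\le C\tau_j^\theta$ for $r\in[t,t+\tau_j]$. Since $u^{j-1}_r$ is $\frac32$-Lipschitz, it follows that

$$\|e_j\|\le C\tau_j^\theta\qquad(j\ge1).$$

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Iterating the identity $y^j(t)=\mathbb E\,y^{j-1}(t+\tau_jU_j)+e_j(t)$ gives

$$y^n(t)=\sum_{j=0}^n\mathbb E\,e_j\Big(t+\sum_{i=j+1}^n\tau_iU_i\Big).$$

The characteristic function of $\sum_{i\ge1}2^{-i}U_i$ decays faster than every power. This variable therefore has a density $\chi\in C^\infty(\mathbb R)$, supported in $[0,1]$. By dominated convergence,

$$y^n(t)\longrightarrow y(t):=\sum_{j\ge0}z_j(t),\qquad z_j(t)=\int e_j(t+\tau_jr)\chi(r)\,dr.$$

Putting the derivatives on $\chi$ gives

$$\|\dot z_j\|\le C\tau_j^{\theta-1},\qquad\|\ddot z_j\|\le C\tau_j^{\theta-2}\qquad(j\ge1).$$

The first two derivatives of $z_0$ are bounded as well, because $\int\chi'=\int\chi''=0$ and $|x_{t+Hr}-x_t|\le C$. Since $1<\theta<2$, we conclude that $y\in C^1$ and $|\dot y|\le C$. For $|t-t'|\le1$,

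$$|\dot y(t)-\dot y(t')|\le C|t-t'|+C\sum_{j\ge1}\min\big(\tau_j^{\theta-1},\,|t-t'|\tau_j^{\theta-2}\big)\le C|t-t'|^{\theta-1}.\tag{10}$$

A trajectory starts from every point, so

$$\Psi_s(x):=\lim_{n\to\infty}u_s^n(x)$$

exists for all $(s,x)$. It satisfies (a) by Step 2 and Arzelà–Ascoli. Along every trajectory, $y(t)=\Psi_t(x_t)$.

For a trajectory starting from $(s,x)$ and $h\le H_0$, (8) and (10) give

$$|\Psi_t(\Phi_{st}(x))-\Psi_s(x)-h\dot y(s)|\le Ch^\theta.$$

Letting $h\to0$ shows that $\dot y(s)$ depends only on $(s,x)$, and not on the trajectory. Call it $g_s(x)$. Then $g$ is bounded and (d) holds, the case $h>H_0$ being trivial. The restriction of a trajectory to $[t,\infty)$ is again a trajectory, so $\dot y(t)=g_t(x_t)$ for all $t\ge s$.

### Step 4. The remaining regularity

For $\tau\le1$ let

$$g_s^\tau=\tau^{-1}\big(\Psi_{s+\tau}\circ\Phi^\tau_{s,s+\tau}-\Psi_s\big).$$

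By (d) and (4), $\|g_s^\tau-g_s\|\le C\tau^{\theta-1}$. By (4), $\Phi^\tau_{s,s+\tau}-\mathrm{id}$ is bounded in $C_b^{\gamma+1}$, so (a) gives $\|g_s^\tau\|_{C^{\gamma+1}}\le C\tau^{-1}$. Interpolation yields

$$\|g_s^\tau-g_s^{\tau/2}\|_{C^\eta}\le C\tau^{\theta-1-\alpha\eta}.$$

The exponent is positive when $\eta<\gamma+1-1/\alpha$. Summing over dyadic $\tau$ proves (b).

By (a) and (d), $\|\Psi_t-\Psi_s\|\le Ch^\alpha$. Interpolation with (a) gives the time regularity of $D\Psi$ and $D^2\Psi$. Finally, along a trajectory from $(s,x)$, (b) and (10) give

$$|g_t(x)-g_s(x)|\le|g_t(x)-g_t(x_t)|+|\dot y(t)-\dot y(s)|\le Ch^\varepsilon.$$

This proves (c). ∎

## 5. Proofs of Theorems 2 and 3

By Theorem 1(a), $\Psi_t$ is a diffeomorphism. Its inverse $\Theta_t$ satisfies $\|D\Theta_t\|\le2$ and $\|\Theta_t-\mathrm{id}\|_{C^{\gamma+1}}\le C$. The maps $\Theta,D\Theta,D^2\Theta$ are jointly continuous. All these maps are deterministic, so they preserve adaptedness.

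Define

$$\tilde b_t=(L_t\Psi_t+g_t)\circ\Theta_t,\qquad\tilde\sigma_t=(D\Psi_t\,\sigma_t)\circ\Theta_t,\qquad\tilde a=\tilde\sigma\tilde\sigma^\top.$$

Let $\tilde L$ be the generator of the Itô equation

$$dY_t=\tilde b_t(Y_t)\,dt+\tilde\sigma_t(Y_t)\,dB_t.\tag{11}$$

The chain rule gives

$$(\tilde L_t\psi)\circ\Psi_t=L_t(\psi\circ\Psi_t)+g_t\cdot(\nabla\psi)\circ\Psi_t.\tag{12}$$

The functions $1+(|\tilde a_t|+|\tilde b_t|)\circ\Psi_t$ and $1+|a_t|+|b_t|$ are comparable. So the integrability conditions for the two sets of coefficients are equivalent.

**Proposition 8.** *Let $\mu$ be narrowly continuous with $m\in L^1$, and put $\nu_t=(\Psi_t)_\#\mu_t$. Then $\mu$ solves (FP) if and only if $\partial_t\nu=\tilde L^*\nu$ in the sense of distributions.*

*Proof.* The curve $\nu$ is narrowly continuous. Put

$$\nu^\flat_{st}(\psi)=\nu_t(\psi)-\nu_s(\psi)-\int_s^t\nu_r(\tilde L_r\psi)\,dr.$$

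By cutoff and mollification, the distributional equation is equivalent to $\nu^\flat_{st}(\psi)=0$ for all $s\le t$ and all $\psi\in C_b^{\gamma+1}$.

Let $\|\psi\|_{C^{\gamma+1}}\le1$. Put $\varphi=\psi\circ\Psi_t$ and $v_r=g_r\cdot(\nabla\psi)\circ\Psi_r$. By (7) and Theorem 1(d),

$$\varphi+A_{st}\varphi=\psi\circ\Psi_t\circ\Phi_{st}+O(h^\theta)=\psi\circ\Psi_s+hv_s+O(h^\theta).$$

With (12), this gives

$$\mu^\natural_{st}(\varphi)-\nu^\flat_{st}(\psi)=\int_s^t\mu_r\big(L_r(\psi\circ\Psi_r-\psi\circ\Psi_t)\big)\,dr+\int_s^t\big(\mu_r(v_r)-\mu_s(v_s)\big)\,dr+O(h^\theta).$$

By Theorem 1(a) and (c), the first integral is bounded by $Ch^\varepsilon\int_s^tm$.

The functions $v$ are bounded and Hölder in $(r,x)$, uniformly in $\psi$. The dual norm of $C_b^\varepsilon$ metrises narrow convergence of probability measures, so $\mu$ is uniformly continuous in that norm. The second integral is therefore $o(h)$, uniformly in $s$ and $\psi$. Thus

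$$\sum_{[s,t]\in\pi}\ \sup_{\|\psi\|_{C^{\gamma+1}}\le1}\big|\mu^\natural_{st}(\psi\circ\Psi_t)-\nu^\flat_{st}(\psi)\big|\longrightarrow0.\tag{13}$$

Composition with $\Psi_t$ is an isomorphism of $C_b^{\gamma+1}$, with bounds uniform in $t$. If $\nu^\flat=0$, then (13) is the condition in Definition 1. Conversely, if $\mu$ solves (FP), then $\sum_\pi|\nu^\flat_{st}(\psi)|\to0$. Since $\nu^\flat$ is additive over intervals, it vanishes. ∎

**Proposition 9.** *Let $X$ be continuous and adapted, and put $Y_t=\Psi_t(X_t)$.*

*(a) If $Y$ solves (11), then $X$ satisfies (1) and is an integral solution of (SDE).*

*(b) Let $b,\sigma$ be bounded. Then $Y$ solves (11) if and only if $X$ is a Davie solution. In that case, for all $2\le p<\infty$,*

$$\|X_{st}\|_{p,s}\le C_ph^\alpha,\qquad\|X^\natural_{st}\|_{p,s}\le C_ph^{1/2+\varepsilon},\qquad|\mathbb E_sX^\natural_{st}|\le Ch^{1+\varepsilon}.\tag{14}$$

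*The constants depend only on $p$, $\|b\|$, $\|\sigma\|$ and the quantities listed in Theorem 1.*

*Proof of (a).* Let $\nabla\varphi\in C^\gamma_b$ and $\psi_t=\varphi\circ\Theta_t$. By (7) and Theorem 1(d),

$$(\varphi+A_{st}\varphi)(X_s)=\psi_t(Y_s)+h\nabla\psi_t(Y_s)\cdot g_s(X_s)+O(h^\theta).$$

Apply Itô's formula on $[s,t]$ to the fixed function $\psi_t$. It shows that $\varphi(X_t)-\varphi(X_s)-A_{st}\varphi(X_s)$ equals

$$\int_s^t\big(\tilde L_r\psi_t(Y_r)-\nabla\psi_t(Y_s)\cdot g_s(X_s)\big)\,dr+\int_s^t(\nabla\psi_t^\top\tilde\sigma_r)(Y_r)\,dB_r+O(h^\theta).$$

Sum over a partition of $[0,\tau]$. The functions $\nabla\psi$, $D^2\psi$ and $g$ are bounded and jointly continuous. By ordinary and stochastic dominated convergence, the sum converges in probability to the same integrals over $[0,\tau]$, with $s$ and $t$ replaced by $r$ in the integrands. By (12), this is (1). Taking coordinate functions for $\varphi$ shows that $X$ is an integral solution.

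*Proof of (b).* Put $Z=\Phi_{st}(X_s)$, so that $X_t=Z+S_{st}+X^\natural_{st}$. Define

$$Y^\flat_{st}=Y_{st}-\int_s^t\tilde b_r(Y_r)\,dr-\int_s^t\tilde\sigma_r(Y_r)\,dB_r,\qquad J_{st}=\Psi_t(X_t)-\Psi_t(Z+S_{st}).$$

Theorem 1(a) gives

$$\tfrac12|X^\natural_{st}|\le|J_{st}|\le\tfrac32|X^\natural_{st}|,\qquad|J_{st}-D\Psi_t(Z)X^\natural_{st}|\le C|X^\natural_{st}|\big(|S_{st}|+|X^\natural_{st}|\big).\tag{15}$$

The matrix $D\Psi_t(Z)$ is $\mathcal F_s$-measurable, and its inverse has norm at most $2$.

By Theorem 1(d), $\Psi_t(Z)=Y_s+hg_s(X_s)+O(h^\theta)$. Itô's formula for $r\mapsto\Psi_t(Z+S_{sr})$ then gives $Y^\flat_{st}=J_{st}+\mathcal E_{st}$, where

$$\begin{aligned}\mathcal E_{st}={}&\int_s^t\big(D\Psi_t(Z+S_{sr})-D\Psi_r(X_r)\big)\,dS_r\\&+\frac12\int_s^ta_r(X_r):\big(D^2\Psi_t(Z+S_{sr})-D^2\Psi_r(X_r)\big)\,dr\\&+\int_s^t\big(g_s(X_s)-g_r(X_r)\big)\,dr+O(h^\theta).\end{aligned}$$

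Each of the three bracketed differences is bounded by $C(h^\alpha+|S_{sr}|+|X_{sr}|)^\varepsilon$. Also $\|S_{sr}\|_{p,s}\le C_ph^{1/2}$.

Suppose first that $Y^\flat=0$. Then $|X_t-Z|\le2|Y_t-\Psi_t(Z)|\le2|Y_{st}|+Ch$. This gives the first bound in (14). The conditional Burkholder–Davis–Gundy inequality now yields

$$\|\mathcal E_{st}\|_{p,s}\le C_ph^{1/2+\varepsilon},\qquad|\mathbb E_s\mathcal E_{st}|\le Ch^{1+\varepsilon}.$$

Since $J=-\mathcal E$, the two parts of (15) give the other two bounds in (14). In particular, $X$ is a Davie solution.

Conversely, let $X$ be a Davie solution. Then $\|X_{st}\|_{L^2}=O(h^\alpha)$. Hence $\|\mathcal E_{st}\|_{L^2}=O(h^{1/2+\varepsilon})$ and $\|\mathbb E_s\mathcal E_{st}\|_{L^1}=O(h^{1+\varepsilon})$. With (15), we obtain

$$\|Y^\flat_{st}\|_{L^2}=o(h^{1/2}),\qquad\|\mathbb E_sY^\flat_{st}\|_{L^1}=o(h).$$

By additivity of $Y^\flat$ and orthogonality of martingale differences,

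$$\|Y^\flat_{0\tau}\|_{L^1}\le\sum_\pi\|\mathbb E_sY^\flat_{st}\|_{L^1}+\Big(\sum_\pi\|Y^\flat_{st}\|_{L^2}^2\Big)^{1/2}\longrightarrow0.$$

So $Y$ solves (11). ∎

**Proof of Theorem 2.** We use Trevisan's theorem [Tre, Theorem 2.5]. It states that a narrowly continuous probability solution of $\partial_t\nu=\tilde L^*\nu$, with Borel coefficients and $\int_0^1\nu_t(|\tilde a_t|+|\tilde b_t|)\,dt<\infty$, is the marginal flow of a solution of the martingale problem for $\tilde L$.

By Proposition 8, it applies to $\nu_t=(\Psi_t)_\#\mu_t$. On an extension of the probability space, the martingale solution is a weak solution $Y$ of (11) [KS, Proposition 5.4.6]. By Proposition 9, $X_t=\Theta_t(Y_t)$ has the required properties.

For the converse, let $X$ be a Davie solution. Then $\Psi_t(X_t)$ solves (11), so its marginals solve $\partial_t\nu=\tilde L^*\nu$. Apply Proposition 8. ∎

**Proof of Theorem 3.** The coefficients of (11) are bounded and Borel.

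In case (i), $\tilde a$ is uniformly elliptic and uniformly continuous in $x$, uniformly in $t$. So (11) is weakly well posed by [SV, Theorem 7.2.1].

In case (ii), $\tilde\sigma$ is moreover Lipschitz in $x$. So (11) is strongly well posed by Veretennikov's theorem [Ver]; see also [XXZZ].

In case (iii), $\gamma+1>3$ and $\gamma+1-1/\alpha>1$. Hence $D^2\Psi_t$ and $g_t$ are Lipschitz, and so are $\tilde b$ and $\tilde\sigma$. Itô's existence and uniqueness theorem applies.

Proposition 9(b) transfers these conclusions to (SDE). Theorem 2 then gives existence and uniqueness for (FP). ∎

## 6. Proof of Theorem 4

We first recall what we need about the McKean–Vlasov rough SDE. Let $X$ be continuous and adapted, with marginals $\mu_t$. Put

$$V_t=f^\mu_t(X_t),\qquad V'_t=\big(Df_t^\mu f_t^\mu+(f^\mu)'_t\big)(X_t).$$

Both are bounded under (F). The process $X$ is an *$L_{4,\infty}$-solution* [BFS, Definition 3.4 and Remark 3.5] if

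$$\|V_{st}\|_{4,s}+\|V'_{st}\|_{4,s}\le Ch^\alpha,\qquad|\mathbb E_s(V_{st}-V_s'W_{st})|\le Ch^{2\alpha},\tag{16}$$

and the remainder formed with the frozen coefficients satisfies

$$\|X^\natural_{st}\|_{4,s}\le Ch^{2\alpha},\qquad|\mathbb E_sX^\natural_{st}|\le Ch^{3\alpha}.\tag{17}$$

We use two known results.

* **(R1)** Under (16), the Riemann sums of $V_sW_{st}+V'_s\mathbb W_{st}$ converge in $L^4$ to a continuous adapted process $\mathcal I$. The remainder $\mathcal I_{st}-V_sW_{st}-V_s'\mathbb W_{st}$ satisfies the bounds in (17). See [FHL1] and [BFS, Lemma 3.2].
* **(R2)** Assume (F), and let $b,\sigma$ be bounded and Lipschitz. On a complete Polish stochastic basis there is exactly one $L_{4,\infty}$-solution for each $X_0\in L^2(\mathcal F_0)$. Its marginals solve the nonlinear equation. See [FHL2] and [BFS, Theorem 3.6, Proposition 4.5, Theorem 4.6].

Fix a solution $\mu$. By "the data" we mean $\alpha$, $\mathbf W$ and the bounds on $b,\sigma,f,f'$. The norms $\|f_t^\mu\|_{C^2}$ and $\|(f^\mu)'_t\|_{C^1}$ are bounded in terms of the data, so only time regularity is at issue. Put

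$$\mathcal R_{st}(\varphi)=\mu_t(\varphi)-\mu_s(\varphi)-\mu_s(\nabla\varphi\cdot f_s^\mu W_{st}).$$

**Lemma 10.** *Let $r\in(1,2]$. Suppose that for $s<t$ in an interval $I$, and for all possibly unbounded $\varphi$ with $\nabla\varphi\in C_b^2$,*

$$\mathcal W_1(\mu_s,\mu_t)\le Mh^\alpha,\qquad|\mathcal R_{st}(\varphi)|\le Mh^{r\alpha}\|\nabla\varphi\|_{C^2}.\tag{18}$$

*Then $[f^\mu]_{r,I}$ is bounded in terms of $M$ and the data.*

*Proof.* A function with bounded Lions derivative is $\mathcal W_1$-Lipschitz: integrate the derivative along the segment joining two coupled random variables. Hence $f,D_xf,\partial_\mu f,f'$ are $\mathcal W_1$-Lipschitz in $\mu$. They are also Lipschitz in their spatial arguments and $\alpha$-Hölder in $t$. It follows that $Df^\mu$ and $(f^\mu)'$ are $\alpha$-Hölder in time. Moreover,

$$f(t,x,\mu_t)-f(s,x,\mu_t)=f'(s,x,\mu_s)W_{st}+O(h^{2\alpha}).\tag{19}$$

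Let $G$ be a component of $f(s,x,\cdot)$. Its Lions derivative is jointly Lipschitz. So $G$ has a linear functional derivative whose gradient is $\partial_\mu G$ [CD, Propositions 5.48 and 5.51]. That is,

$$G(\mu_t)-G(\mu_s)=\int_0^1(\mu_t-\mu_s)(\varphi^\lambda)\,d\lambda,\qquad\nabla\varphi^\lambda=\partial_\mu G\big((1-\lambda)\mu_s+\lambda\mu_t\big).$$

We have $\|\nabla\varphi^\lambda-\nabla\varphi^0\|\le C\mathcal W_1(\mu_s,\mu_t)$ and $\|\nabla\varphi^0\|_{C^2}\le C$. Therefore

$$G(\mu_t)-G(\mu_s)=\mu_s(\nabla\varphi^0\cdot f_s^\mu W_{st})+\mathcal R_{st}(\varphi^0)+O\big(\mathcal W_1(\mu_s,\mu_t)^2\big).$$

Adding (19) gives $\|f^\mu_t-f^\mu_s-(f^\mu)'_sW_{st}\|\le Ch^{r\alpha}$. ∎

**Lemma 11.** *If $\sup_{t\in I}\mu_t(|x|^q)<\infty$, then $\mu$ is controlled on $I$.*

*Proof.* In this proof, constants may depend on $\mu$. Put $r=3-3/q\in[\frac32,2]$. The hypothesis on $q$ says exactly that $r>1/\alpha-1$. By (2), for $\varphi\in C_b^3$,

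$$|\mathcal R_{st}(\varphi)|\le Ch^{2\alpha}\big(\|\nabla\varphi\|+\|D^2\varphi\|\big)+Kh^{3\alpha}\|\varphi\|_{C^3}.\tag{20}$$

Now let $\|\nabla\varphi\|_{C^2}\le1$ and, without loss of generality, $\varphi(0)=0$. For $R\ge1$ put $\bar\varphi=R\tanh(\varphi/R)$. Then $\|\bar\varphi\|\le R$ and $\|\nabla\bar\varphi\|_{C^2}\le C$. Since $q\le3$,

$$|\varphi-\bar\varphi|\le R^{1-q}|x|^q,\qquad|\nabla\varphi-\nabla\bar\varphi|\le R^{1-q}|x|^{q-1}.$$

Apply (20) to $\bar\varphi$ and the moment bound to $\varphi-\bar\varphi$. This gives

$$|\mathcal R_{st}(\varphi)|\le C\big(h^{2\alpha}+Rh^{3\alpha}+R^{1-q}\big).$$

The choice $R=h^{-3\alpha/q}$ proves the second bound in (18).

For the first bound, let $\varphi$ be $1$-Lipschitz and $\delta=h^\alpha$. Using the mollifications of Section 3, write

$$\varphi=\varphi_1+(\varphi_\delta-\varphi_1)+(\varphi-\varphi_\delta).$$

Each term contributes $O(h^\alpha)$ to $(\mu_t-\mu_s)(\varphi)$:

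* For the first term, use the bound just proved.
* The second term and its gradient are bounded by $C$. Its second and third derivatives are bounded by $C\delta^{-1}$ and $C\delta^{-2}$. Apply (20).
* The third term is bounded by $C\delta$.

Kantorovich duality gives the first bound in (18). Now apply Lemma 10. ∎

**Lemma 12.** *If $\mu$ is controlled on a compact interval $I$, then $(f^\mu,(f^\mu)')\in\mathscr D^2(I)$ and*

$$\mathcal W_3(\mu_s,\mu_t)\le C_*h^\alpha\qquad(s<t\text{ in }I),$$

*where $C_*$ depends only on the data.*

*Proof.* Choose $\gamma\in(1/\alpha-1,2)$ with $[f^\mu]_{\gamma,I}<\infty$, and let $I'\subset I$ be a compact interval. By Lemma 7, $\mu$ solves the frozen linear equation on $I'$. The results of Sections 4 and 5 apply on $I'$ with the same constants, after translating time and extending $\mathbf W$ and the fields constantly.

Theorem 2 and (14) give a process $X$ with marginals $\mu$ on $I'$ such that

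$$\|X_{st}\|_{4,s}\le Ch^\alpha,\qquad\big|\mathbb E_s\big(X_{st}-f_s^\mu(X_s)W_{st}\big)\big|\le Ch^{2\alpha}.\tag{21}$$

Taylor's formula turns (21) into (18) with $r=2$. By Lemma 10,

$$[f^\mu]_{2,I'}\le C_1,\qquad\mathcal W_3(\mu_s,\mu_t)\le C_1h^\alpha\quad\text{on }I'.\tag{22}$$

Here $C_1$ depends only on the data, on $\gamma$, and on an upper bound for $[f^\mu]_{\gamma,I'}$. Taking $I'=I$ proves the first assertion.

We may now use a fixed $\gamma\in(1/\alpha-1,2)$ depending only on $\alpha$. Let $C_1$ be the constant in (22) that corresponds to $[f^\mu]_{\gamma,I'}\le1$. Choose $H_*>0$ with $C_1H_*^{(2-\gamma)\alpha}\le\frac12$. For $[s,t]\subset I$ with $h\le H_*$,

$$[f^\mu]_{\gamma,[s,t]}\le1\quad\Longrightarrow\quad[f^\mu]_{\gamma,[s,t]}\le h^{(2-\gamma)\alpha}[f^\mu]_{2,[s,t]}\le\tfrac12.$$

Since $[f^\mu]_{2,I}<\infty$, the quotient defining $[f^\mu]_{\gamma,\cdot}$ extends continuously by zero to the diagonal. Thus $t\mapsto[f^\mu]_{\gamma,[s,t]}$ is continuous and starts at zero. By the implication above, it stays at most $\frac12$ for $h\le H_*$.

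So (22) holds on every subinterval of length at most $H_*$, with a constant depending only on the data. The triangle inequality finishes the proof. ∎

**Proof of Theorem 4(a).** The function $M(t)=\mathcal W_q(\mu_t,\delta_0)$ is finite and lower semicontinuous. By Lemma 11, it suffices to show that it is bounded.

Let $O\subset[0,1]$ be the relatively open set of points near which $M$ is bounded. By Lemmas 11 and 12,

$$\mathcal W_q(\mu_s,\mu_t)\le C_*$$

whenever $s,t$ lie in the same component of $O$. Since $\mathcal W_q$ is narrowly lower semicontinuous, this extends to the closure of each component.

Suppose that $P=[0,1]\setminus O$ is nonempty. It is covered by the closed sets $P\cap\{M\le n\}$, $n\in\mathbb N$. By Baire's theorem, there are $n$ and a relatively open interval $I$ meeting $P$ such that $M\le n$ on $P\cap I$.

Every point of $I\setminus P$ lies in a component of $O$ that has an endpoint in $P\cap I$. Hence $M\le n+C_*$ on all of $I$. This gives $I\subset O$, a contradiction. So $O=[0,1]$, and $M$ is bounded by compactness. ∎

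**Proof of Theorem 4(b).** By Lemma 12, $(f^\mu,(f^\mu)')\in\mathscr D^2([0,1])$. Construct $\Psi$ from these frozen fields, for some $\gamma\in(1/\alpha-1,2)$. Lemma 7 and the proof of Theorem 2 give a weak solution $Y$ of (11) such that $X_t=\Theta_t(Y_t)$ has law $\mu_t$.

By Proposition 9, $X$ is an integral solution and satisfies (21). Membership in $\mathscr D^2$ gives

$$|V_{st}|+|V'_{st}|\le C(h^\alpha+|X_{st}|),$$

$$V_{st}-V_s'W_{st}=Df_s^\mu(X_s)\big(X_{st}-V_sW_{st}\big)+O\big(h^{2\alpha}+|X_{st}|^2\big).$$

So (21) implies (16). The processes $X-X_0-S$ and $\mathcal I$ from (R1) are limits in probability of the same Riemann sums, so they coincide. Hence (17) holds. ∎

**Proof of Theorem 4(c).** *Existence.* By (R2) there is an $L_{4,\infty}$-solution $X$ with initial law $\mu_0$, and its marginals solve the nonlinear equation. It satisfies (21), so the marginals are controlled by Taylor's formula and Lemma 10. Since $X_t-X_0\in L^4$, they lie in $\mathcal P_q$ if $\mu_0$ does.

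*Uniqueness.* Let $\mu^1,\mu^2$ be controlled solutions starting from $\mu_0$. Part (b) provides processes $X^i=\Theta^i(Y^i)$, where each $Y^i$ is a weak solution of its own Itô equation (11).

Use the Yamada–Watanabe coupling [IW, Chapter IV, §1]: disintegrate the law of each $X^i$ given its initial value and its Brownian motion, and take the conditionally independent product. This construction does not require the two Itô equations to be the same. On the completed canonical space, $X_0^1=X_0^2$, the common $B$ is a Brownian motion for the joint filtration, and each $Y^i$ still solves its Itô equation.

The proof of (b) applies on this space. It shows that $X^1$ and $X^2$ are $L_{4,\infty}$-solutions of the same McKean–Vlasov equation, with the same initial value. By (R2), $X^1=X^2$, and so $\mu^1=\mu^2$. The statement for $\mathcal P_q$ follows from (a). ∎

## 7. Proof of Theorem 5

Here $N=\lfloor1/\alpha\rfloor\ge2$ and $N-1<\gamma<1/\alpha-1<N$. We combine a stationary measure with a resonance in the spirit of Davie's non-existence examples.

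**The fields.** Let $\Lambda$ be a large even integer, $r_j=\Lambda^{-j}$, and

$$\zeta(z)=\sum_{j\ge1}r_j^\gamma\cos(\pi z/r_j).$$

This lacunary series belongs to $C_b^\gamma(\mathbb R)$. Let $\hat\zeta$ be a primitive of $\zeta$. Let $\chi$ be smooth, supported in $\{|x|<4\}$, and equal to $1$ on $\{|x|\le3\}$. With $\nabla^\perp=(-\partial_2,\partial_1)$, set

$$f_1=\nabla^\perp(-\chi(x)\,x_2),\qquad f_2=\nabla^\perp(\chi(x)\,\hat\zeta(x_1)).$$

These fields are divergence free and belong to $C_b^\gamma$. On $\{|x|<3\}$ they equal $e_1$ and $\zeta(x_1)e_2$.

Let $\mu_t\equiv\mu_0$ be the uniform distribution on $\{|x|<4\}$. Then $\mu_0(\Gamma_\kappa v)=0$ for every continuously differentiable $v$. Hence $\mu_0(A_{st}\varphi)=0$ for $\varphi\in C_b^{\gamma+1}$. So $\mu^\natural\equiv0$, and $\mu$ solves (FP) for every $\mathbf W$.

**The rough path.** Let $c$ and $\ell_0$ be the unit segments in the directions $e_1$ and $e_2$. Define loops by concatenation and reversal:

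$$\ell_{i+1}=c\,\ell_i\,c^{-1}\ell_i^{-1}.$$

The loop $\ell_N$ is a commutator of length $N+1$, so its step-$N$ signature is trivial.

On $I_j=[2^{-j},2^{1-j}]$, let $W$ run through the scaled loop $r_j\ell_N$ exactly $M_j=\lfloor2^{-j}r_j^{-1/\alpha}\rfloor$ times, at constant speed. Its step-$N$ lift starts and ends each loop at the identity. Set the lift equal to the identity at time $0$.

Each loop lasts a time $\tau\ge r_j^{1/\alpha}$. Within one loop, the Carnot–Carathéodory increment is therefore at most $Cr_jh/\tau\le Ch^\alpha$. For times in different loops, the same bound follows by passing through the identity. This defines a weakly geometric $\alpha$-Hölder rough path.

**The resonance.** Write $\Delta_r\zeta=\zeta(\cdot+r)-\zeta$, and consider the system

$$dx_1=dw^1,\qquad dx_2=\zeta(x_1)\,dw^2.$$

By induction on $i$, driving it with $r\ell_i$ leaves $x_1$ unchanged and adds $r\Delta_r^i\zeta(x_1)$ to $x_2$.

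The operator $\Delta_{r_j}^N$ annihilates the terms of $\zeta$ with index greater than $j$. It multiplies the $j$-th term by $(-2)^N$. For $\Lambda$ large, the remaining terms contribute at most

$$\pi^Nr_j^\gamma\sum_{l\ge1}\Lambda^{-l(N-\gamma)}\le r_j^\gamma.$$

Thus $|\Delta_{r_j}^N\zeta(z)|\ge r_j^\gamma$ whenever $|\cos(\pi z/r_j)|\ge\frac12$. For each $j$, this condition holds on a subset of $[0,1]$ of measure $\frac23$. So the set $D$ of points of $[0,1]$ where it holds for infinitely many $j$ has measure at least $\frac23$.

Increase $\Lambda$ so that $\Lambda^{1/\alpha-1-\gamma}>2$. Then $M_jr_j^{1+\gamma}\to\infty$.

**Conclusion.** Suppose that $X$ is an integral solution with $\operatorname{Law}(X_0)=\mu_0$. Since $W$ is locally Lipschitz on $(0,1]$, almost every path of $X$ solves the ordinary equation $dX=f(X)\,dW$ there.

With positive probability, $X_0\in D\times[0,1]$. On this event, continuity keeps $X$ in $\{|x|<3\}$ for a positive time. During that time its first coordinate is $X_0^1+W^1_t$. For large $j$, the increment of its second coordinate over $I_j$ is therefore

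$$M_jr_j\,\Delta_{r_j}^N\zeta(X_0^1).$$

This sequence is unbounded, which contradicts the continuity of $X$ at time $0$. ∎
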